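\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\rH}{\widetilde H}
\numberwithin{equation}{section}

\begin{document}

\title{The Harmonic Degree of Convex Mosaics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The harmonic degree of a face-to-face convex mosaic of $\R^d$ is $\bar h=\bar n\bar v/(\bar n+\bar v)$, where $\bar n$ is the mean number of cells at a vertex and $\bar v$ is the mean number of vertices of a cell. Domokos and L\'angi conjectured that it always lies in $(d,2^{d-1}]$. We prove the sharp lower bound $\bar h\geq d$ in every dimension, for normal mosaics and for stationary random ones. We also show that the upper bound fails for every $d\geq 3$. For $d\geq 4$, every value above $d$ occurs, so the range of the harmonic degree is determined up to its endpoint. The lower bound comes from a Hall-type inequality for the vertex-cell incidences, which holds for arbitrary relations and needs no lifting to a convex surface. It is proved by representing the incidences by points and hyperplanes of a complex projective space. Another application is a self-dual extension of Barnette's lower bound theorem.
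\end{abstract}

\maketitle

\section{Introduction}

A convex mosaic is a face-to-face tiling of $\R^d$ by convex polytopes. Its two simplest statistics are the mean number $\bar n$ of cells that meet at a vertex and the mean number $\bar v$ of vertices of a cell. In the plane, Euler's formula gives $1/\bar n+1/\bar v=1/2$. In higher dimensions, that formula involves faces of all dimensions and gives no relation between these two numbers alone.

Domokos and L\'angi~\cite{DL} observed that the pairs $(\bar n,\bar v)$ of many classical mosaics of $\R^3$, periodic and random, nevertheless lie in a narrow strip. To describe it, they introduced the \textit{harmonic degree} $\bar h$, defined by
\[
\frac1{\bar h}=\frac1{\bar n}+\frac1{\bar v}.
\]
Geometrically, $1/\bar h$ is the mean sum of the normalized internal and external angles at a corner of a cell. They studied the following question.

\begin{question}
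For $d\geq3$, which numbers are harmonic degrees of convex mosaics of $\R^d$?
\end{question}

They proved that all numbers in $(d,2^{d-1}]$ occur, the upper end being the value of the cubical mosaic, and conjectured that no other number does. Our answer has two parts.
\begin{itemize}
\item Every normal mosaic satisfies $\bar h\geq d$ (Theorem~\ref{thm:lower}). So does every stationary random mosaic with finite intensities (Theorem~\ref{thm:stationary}).
\item The conjectured upper bound is false. All numbers in $(d,\infty)$ occur if $d\geq4$, and all numbers in $(3,16)$ occur if $d=3$ (Theorem~\ref{thm:range}).
\end{itemize}
Thus the infimum of $\bar h$ is $d$ in every dimension, and for $d\geq 4$ the closure of the range is $[d,\infty)$. We do not decide whether the value $d$ itself is attained for $d\geq3$, and we do not determine the supremum for $d=3$.

The main result is the lower bound. As far as we know, the only bound previously available for all mosaics is $\bar h\geq(d+1)/2$, which follows from $\bar n,\bar v\geq d+1$. For triangulations, $\bar h\geq d$ is an asymptotic form of Barnette's lower bound theorem~\cite{Ba71,Ba73}. For $d=3$, it is the analogue of an inequality for convex $4$-polytopes due to Kalai~\cite{Ka}. The proof of that inequality uses the rigidity of convex surfaces, whereas a mosaic need not be the projection of such a surface.

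Our proof is of a different kind. We show that any $k$ vertices and cells together take part in more than $dk$ incidences (Theorem~\ref{thm:hall} and Proposition~\ref{prop:mosaic}). In a minimal counterexample, Hall's marriage theorem distributes the incidences so that each vertex and each cell receives at most $d$ of them. We regard a vertex as an unknown point of $\mathbb{CP}^d$, a cell as an unknown hyperplane and an incidence as an equation. By B\'ezout's theorem, the equations have a solution. We then show that a configuration with such a solution cannot fill a $(d-1)$-dimensional hole. This is a contradiction, because every part of a mosaic fills the hole left by its removal.

The counterexamples to the upper bound are easier. They use a known way of making tilings out of polytopes~\cite{Zi02}. In dimension three, they are a direct consequence of the polytopes found by Ziegler~\cite{Zi04}.

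Section~\ref{sec:basic} recalls mosaics and the complexes attached to a relation. The incidence inequality is presented in Section~\ref{sec:main} and is applied to the harmonic degree in Section~\ref{sec:harmonic}. Section~\ref{sec:construction} constructs mosaics with a prescribed harmonic degree. The topological and algebraic proofs are collected in Section~\ref{sec:proofs}, and Section~\ref{sec:related} compares the results with those known for polytopes.

\section{Mosaics and Relations}
\label{sec:basic}

Throughout, $d\geq2$. All homology groups have coefficients in $\mathbb Z/2$. Every simplicial complex contains the empty face, and $\rH$ denotes reduced homology.

A \textbf{mosaic} is a locally finite family of convex $d$-polytopes, called \textbf{cells}, which cover $\R^d$ and any two of which meet in a common face, possibly empty. Its \textbf{vertices} are the vertices of its cells. The mosaic is \textbf{normal} if there are $r,R>0$ such that every cell contains a ball of radius $r$ and is contained in a ball of radius $R$. Write $n(x)$ for the number of cells containing the vertex $x$ and $v(C)$ for the number of vertices of the cell $C$. Let $B_\rho$ be the closed ball of radius $\rho$ about the origin, and let $V_\rho$ and $F_\rho$ be the sets of vertices and of cells contained in $B_\rho$. The next definition follows~\cite{DL}.

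\begin{definition}
\label{def:harmonic}
For a normal mosaic, let
\[
\bar n:=\lim_{\rho\to\infty}\frac1{|V_\rho|}\sum_{x\in V_\rho}n(x),\qquad
\bar v:=\lim_{\rho\to\infty}\frac1{|F_\rho|}\sum_{C\in F_\rho}v(C).
\]
When both limits exist, the \textbf{harmonic degree} is $\bar h:=\bar n\bar v/(\bar n+\bar v)$.
\end{definition}

A \textbf{relation} is a bipartite graph $\Gamma=(V,F,E)$ with $E\subseteq V\times F$. By analogy with mosaics, the elements of $V$, $F$ and $E$ are called vertices, cells and \textbf{incidences}. A \textbf{node} is a vertex or a cell, and $N(a)$ is the set of neighbors of the node $a$. For a set $K$ of nodes, $\Gamma-K$ is the relation induced on the other nodes, and
\[
e(K):=\text{the number of incidences with at least one endpoint in }K.
\]

\begin{definition}
The \textbf{Dowker complex} $D(\Gamma)$ consists of the empty set and the finite sets of vertices that have a common neighbor~\cite{Do}. The \textbf{biclique complex} $J(\Gamma)$ consists of the finite sets $\sigma\cup\tau$ with $\sigma\subseteq V$, $\tau\subseteq F$ and $\sigma\times\tau\subseteq E$. Here $\sigma$ and $\tau$ may be empty.
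\end{definition}

The first complex is closer to the geometry, and the second is symmetric in vertices and cells. Their relationship is known (see e.g.~\cite{NR}). A short proof is included in Section~\ref{sec:proofs}.

\begin{lemma}
\label{lem:dowker}
Let $\Gamma=(V,F,E)$ be a finite relation.
\begin{enumerate}[(i)]
\item If $V$ and $F$ are nonempty, then $\rH_{j+1}(J(\Gamma))\cong\rH_j(D(\Gamma))$ for all $j$. These isomorphisms commute with inclusions of relations.
\item If $\min(|V|,|F|)\leq m$, then $\rH_j(J(\Gamma))=0$ for all $j\geq m$.
\end{enumerate}
\end{lemma}

\section{A Lower Bound on the Number of Incidences}
\label{sec:main}

\subsection{Definitions}

The first definition describes a set of nodes that fills a hole and has no superfluous element.

\begin{definition}
\label{def:critical}
A nonempty set $K$ of nodes of a finite relation $\Gamma$ is \textbf{$d$-critical} if there is a class $b\in\rH_{d-1}(D(\Gamma-K))$ whose image in $\rH_{d-1}(D(\Gamma))$ is zero, and whose image in $\rH_{d-1}(D(\Gamma-a))$ is nonzero for every $a\in K$.
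\end{definition}

Such a class $b$ is itself nonzero. Moreover, every nonempty subset $K'$ of a $d$-critical set is $d$-critical, as witnessed by the image of $b$ in $\rH_{d-1}(D(\Gamma-K'))$.

\begin{definition}
A set $K$ of nodes is \textbf{$d$-sparse} if each of the $e(K)$ incidences that meet $K$ can be assigned to one of its endpoints in $K$ in such a way that no node receives more than $d$ incidences.
\end{definition}

\begin{example}
\label{ex:simplex}
Take $d+1$ vertices, a cell incident to each set of $d$ of them, and a further cell $C$ incident to all of them. Then $D(\Gamma)$ is a $d$-simplex and $D(\Gamma-C)$ is its boundary. So $\{C\}$ is $d$-critical, and $e(\{C\})=d+1$.
\end{example}

\subsection{Main Theorem}

\begin{theorem}[Incidence Inequality]
\label{thm:hall}
Every $d$-critical set $K$ satisfies
\[
e(K)\geq d|K|+1.
\]
\end{theorem}

Equality holds in Example~\ref{ex:simplex}. The theorem rests on the next proposition, which is proved in Section~\ref{sec:proofs}.

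\begin{proposition}[Sparse Sets Fill No Hole]
\label{prop:sparse}
If $K$ is a $d$-sparse set of nodes of a finite relation $\Gamma$, then the map
\[
\rH_d(J(\Gamma-K))\longrightarrow\rH_d(J(\Gamma))
\]
induced by inclusion is injective.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
Suppose that $e(K)\leq d|K|$. Since nonempty subsets of $K$ are $d$-critical, we may take $K$ minimal among nonempty sets with this property. Then $e(K')\geq d|K'|$ for every proper subset $K'$ of $K$.

Let $A$ be a nonempty set of incidences meeting $K$, and let $U$ be the set of their endpoints in $K$. No incidence of $A$ meets $K\setminus U$. Hence
\[
|A|\leq e(K)-e(K\setminus U)\leq d|K|-d|K\setminus U|=d|U|.
\]
Hall's marriage theorem, applied with $d$ copies of each node of $K$, now shows that $K$ is $d$-sparse.

The class $b$ of Definition~\ref{def:critical} is nonzero, so $\Gamma-K$ has both vertices and cells. By Lemma~\ref{lem:dowker}(i) and Proposition~\ref{prop:sparse}, the image of $b$ in $\rH_{d-1}(D(\Gamma))$ is nonzero. This is a contradiction.
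\end{proof}

\subsection{Some Applications}

The vertices and cells of a mosaic form a locally finite relation, in which a cell is incident to its vertices.

\begin{proposition}
\label{prop:mosaic}
In any mosaic of $\R^d$, every finite nonempty set $K$ of vertices and cells satisfies $e(K)\geq d|K|+1$.
\end{proposition}

\begin{proof}
Choose a closed ball $B$ whose interior contains every member of $K$. Let $\Gamma$ be the finite relation formed by the cells that meet $B$ and all their vertices. It contains every incidence meeting $K$. By Theorem~\ref{thm:hall}, it suffices to show that $K$ is $d$-critical in $\Gamma$.

Triangulate the mosaic without adding vertices, for instance by the pulling triangulation for some ordering of the vertices. Let $z$ be the sum of the $d$-simplices of the triangulation that lie in cells of $\Gamma$. This is a chain in $D(\Gamma)$. Put $b:=\partial z$.

Each simplex of $b$ lies in a cell of $\Gamma$, and also in a cell that does not meet $B$. It is therefore disjoint from $B$, so none of its vertices is in $K$ and no cell containing it is in $K$. Thus $b$ is a cycle in $D(\Gamma-K)$, and it bounds in $D(\Gamma)$.

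Let $\pi:D(\Gamma)\to\R^d$ be the map that sends each vertex to itself and is affine on simplices. Fix $a\in K$. If $a$ is a cell, let $y$ be an interior point of $a$. If $a$ is a vertex, let $y:=a$; then $y$ is an extreme point of every cell containing it. In both cases, $\pi$ maps $D(\Gamma-a)$ into $\R^d\setminus\{y\}$. The simplices of $z$ triangulate a neighborhood of $y$, so $z$ represents the generator of $H_d(\R^d,\R^d\setminus\{y\})$. Hence $\pi_*b$ is nonzero in $\rH_{d-1}(\R^d\setminus\{y\})$, and $b$ does not bound in $D(\Gamma-a)$.
\end{proof}

There is also a compact version. A \textbf{polyhedral $d$-manifold} is a finite complex of convex polytopes, any two of which meet in a common face, whose union is a connected closed $d$-manifold. Its cells are its $d$-faces. The boundary of a convex $(d+1)$-polytope is an example.

\begin{proposition}
\label{prop:closed}
Let a polyhedral $d$-manifold have $v$ vertices, $f$ cells and $I$ incidences. If some vertex or cell has exactly $k$ incidences, then
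\[
I\geq d(v+f)-(d-1)(k+1).
\]
In particular, $I\geq d(v+f)-2d(d-1)$ always holds.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the relation of the manifold. For an induced subrelation $\Gamma'$, the complex $D(\Gamma')$ is covered by the simplices on the sets $N_{\Gamma'}(C)$. The convex hulls of these sets have the same nerve. By the nerve theorem~\cite{Bj}, $D(\Gamma')$ is homotopy equivalent to the union of those convex hulls. This union is the whole manifold for $\Gamma'=\Gamma$ and a proper compact subpolyhedron for $\Gamma'=\Gamma-a$. Therefore
\begin{equation}
\label{eq:minimal}
\rH_d(D(\Gamma))\neq0,\qquad \rH_d(D(\Gamma-a))=0\quad\text{for every node }a.
\end{equation}
Only~\eqref{eq:minimal} is used from now on. By Lemma~\ref{lem:dowker}(i), it is symmetric in vertices and cells, so we may assume that the given node is a cell $C_0$.

Let $\Delta$ be the simplex on $N(C_0)$ and let $L:=\Delta\cap D(\Gamma-C_0)$. By~\eqref{eq:minimal} and the Mayer--Vietoris sequence, some nonzero class $b\in\rH_{d-1}(L)$ vanishes in $D(\Gamma-C_0)$. Form $\Gamma^*$ from $\Gamma-C_0$ by adding, for each cell $C\neq C_0$, a new cell incident to $N(C)\cap N(C_0)$. Let $K$ consist of the nodes of $\Gamma$ other than $C_0$ and its vertices. Then $D(\Gamma^*)=D(\Gamma-C_0)$ and $D(\Gamma^*-K)=L$. For $a\in K$,
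\[
D(\Gamma^*-a)\cup\Delta=D(\Gamma-a),\qquad D(\Gamma^*-a)\cap\Delta=L.
\]
By~\eqref{eq:minimal} and Mayer--Vietoris again, $b$ does not vanish in $D(\Gamma^*-a)$. So $K$ is $d$-critical in $\Gamma^*$, and Theorem~\ref{thm:hall} gives
\[
I-k\geq d(v+f-k-1)+1.
\]
This is the first claim. It implies the second if some node has at most $2d-1$ incidences. Otherwise, $2I\geq2d(v+f)$.
\end{proof}

\subsection{Notes}

Proposition~\ref{prop:sparse} is elementary when the nodes of $K$ can be added one at a time, each with at most $d$ neighbors already present. The difficulty is that the assignment of incidences may contain directed cycles. Resolving such dependencies by a degree argument in a compact manifold follows the solution of equations over groups by Gerstenhaber and Rothaus~\cite{GR}. The principle that simplices with linearly dependent vertices cannot fill the boundary of an independent one appears in Lov\'asz's matroid version of Sperner's lemma~\cite{Lo}.

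In our setting, the boundary of the hole is an arbitrary relation, which may have no useful linear representation. We therefore do not represent its incidences at all, and place its nodes in general position instead.

\section{The Lower Bound on the Harmonic Degree}
\label{sec:harmonic}

Apply Proposition~\ref{prop:mosaic} to $K=V_\rho\cup F_\rho$. Every vertex of a cell in $F_\rho$ belongs to $V_\rho$, so every mosaic satisfies
\begin{equation}
\label{eq:ball}
\sum_{x\in V_\rho}n(x)\geq d\big(|V_\rho|+|F_\rho|\big)\qquad\text{for all }\rho>0.
\end{equation}

\begin{theorem}[Lower Bound]
\label{thm:lower}
If a normal mosaic of $\R^d$ has a harmonic degree $\bar h$, then $\bar h\geq d$.
\end{theorem}

\begin{proof}
Put $I_\rho:=\sum_{x\in V_\rho}n(x)$ and $I'_\rho:=\sum_{C\in F_\rho}v(C)$. By normality and a volume comparison, each cell meets a bounded number of cells. A vertex is the intersection of the cells containing it, so $v(C)$ is bounded as well. The difference $I_\rho-I'_\rho$ counts only incidences of cells that meet the sphere $\partial B_\rho$, and hence is $O(\rho^{d-1})$. On the other hand, $I'_\rho\geq|F_\rho|\geq c\rho^d$ for some $c>0$ and all large $\rho$. Thus $I_\rho/I'_\rho\to1$, and~\eqref{eq:ball} gives
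\[
\frac1{\bar n}+\frac1{\bar v}
=\lim_{\rho\to\infty}\left(\frac{|V_\rho|}{I_\rho}+\frac{|F_\rho|}{I'_\rho}\right)\leq\frac1d.\qedhere
\]
\end{proof}

Random mosaics are usually not normal. For them, the mass transport principle replaces the estimate of the boundary term. Consider a random mosaic whose law is invariant under translations. Let $\lambda_V$ and $\lambda_F$ be the intensities of its vertices and of the centroids of its cells. Define $\bar n$ and $\bar v$ as the means of $n(x)$ and $v(C)$ under the corresponding Palm distributions (see~\cite[Chapter~10]{SW}). These means may be infinite.

\begin{theorem}[Stationary Case]
\label{thm:stationary}
Every stationary random mosaic of $\R^d$ with $\lambda_V,\lambda_F<\infty$ satisfies $1/\bar n+1/\bar v\leq1/d$.
\end{theorem}

\begin{proof}
Let each vertex send unit mass to the centroid of each cell containing it. By the mass transport principle (see e.g.~\cite{LT}), the mean mass leaving a unit cube equals the mean mass entering it. That is,
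\[
\lambda_V\bar n=\lambda_F\bar v=:\lambda.
\]
If $\lambda=\infty$, there is nothing to prove. Otherwise, let $q(t)$ be the Palm probability that a cell has diameter at most $t$. Such a cell belongs to $F_\rho$ if its centroid lies in $B_{\rho-t}$. Taking expectations in~\eqref{eq:ball} gives
\[
\lambda\operatorname{vol}(B_\rho)\geq d\lambda_V\operatorname{vol}(B_\rho)+d\lambda_F\,q(t)\operatorname{vol}(B_{\rho-t}).
\]
Letting first $\rho$ and then $t$ tend to infinity yields $\lambda\geq d(\lambda_V+\lambda_F)$. Division by $d\lambda$ proves the claim.
\end{proof}

\section{A Construction Using Schlegel Diagrams}
\label{sec:construction}

\begin{theorem}[Attained Values]
\label{thm:range}
For $d\geq4$, every number in $(d,\infty)$ is the harmonic degree of a normal mosaic of $\R^d$. For $d=3$, the same holds for every number in $(3,16)$. In particular, the bound $\bar h\leq2^{d-1}$ fails for every $d\geq3$.
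\end{theorem}

For a convex $(d+1)$-polytope $P$, let $s(P)$ be its total number of vertices and facets, and let $I(P)$ be its number of vertex-facet incidences. To \textbf{stack} a facet $G$ is to take the convex hull of $P$ and a point just beyond the center of $G$. This replaces $G$ by the pyramids over the facets of $G$. It does not decrease $I$, and it at most doubles $s$.

Any polytope acquires a simplex facet after $d-1$ suitable stackings. Indeed, start with any facet $G$. After $j$ stackings, one can arrange that one of the new facets is a $j$-fold pyramid over a $(d-j)$-face of $G$, and this facet is stacked next. For $j=d-1$, it is a simplex.

For $d=3$, we use the following result of Ziegler~\cite{Zi04}: there is a sequence of convex $4$-polytopes with $s(P)\to\infty$ and $I(P)/s(P)\to16$.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Let $P$ be a convex $(d+1)$-polytope with a simplex facet. Its Schlegel diagram based at that facet subdivides a $d$-simplex into convex cells, one for each other facet. Each cell meets the boundary of the simplex in a common face, possibly empty~\cite[Lecture~5]{Zi95}. Take the standard $\mathbb Z^d$-periodic triangulation of $\R^d$, which has one vertex and $d!$ simplices per unit cube, and insert an affine copy of the diagram into each simplex. The result is a normal mosaic. Per simplex, it has
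\[
\alpha(P):=I(P)-d-1\ \text{ incidences}\quad\text{and}\quad
\beta(P):=s(P)-d-2+\frac1{d!}\ \text{ nodes}.
\]
So its harmonic degree is $h(P):=\alpha(P)/\beta(P)$.

Stacking a simplex facet adds $d(d+1)$ to $I$ and $d+1$ to $s$. Repeated stacking therefore gives polytopes with $h(P)\to d$.

Now let $d\geq4$. The join of two $m$-gons is a $5$-polytope with $2m$ vertices and $2m$ facets, and each facet has $m+2$ vertices. Taking pyramids $d-4$ times gives a $(d+1)$-polytope with $s=4m+2(d-4)$ and $I\geq2m^2$. After $d-1$ stackings, it has a simplex facet, while still $s=O(m)$ and $I\geq2m^2$. Hence $h(P)$ is unbounded.

For $d=3$, take Ziegler's polytopes, and in each of them a facet $G$ with the least number $k$ of vertices. The number of facets tends to infinity and $I=O(s)$, so $k=o(s)$. The $3$-polytope $G$ has at most $2k$ facets, so the two stackings that start at $G$ increase $s$ by $O(k)$. The resulting polytopes have a simplex facet and satisfy $\liminf h(P)\geq16$.

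Thus, for any number $t$ in the stated interval, there are $P_0$ and $P_1$ with $h(P_0)<t<h(P_1)$. Given $\theta\in[0,1]$, use the diagram of $P_1$ in the slab $[j,j+1]\times\R^{d-1}$ when $\lfloor(j+1)\theta\rfloor>\lfloor j\theta\rfloor$, and the diagram of $P_0$ otherwise. The mosaic is normal, and the proportion of simplices in $B_\rho$ that use $P_1$ tends to $\theta$. Its harmonic degree is therefore
\[
\frac{(1-\theta)\alpha(P_0)+\theta\alpha(P_1)}{(1-\theta)\beta(P_0)+\theta\beta(P_1)}.
\]
By continuity, this equals $t$ for some $\theta$.
\end{proof}

\section{Proofs}
\label{sec:proofs}

It remains to prove Lemma~\ref{lem:dowker} and Proposition~\ref{prop:sparse}.

\begin{proof}[Proof of Lemma~\ref{lem:dowker}]
(i) Let $A$ be the full simplex on $V$, and let $B$ be the union of the closed stars of the cells in $J(\Gamma)$. Then $A\cup B=J(\Gamma)$ and $A\cap B=D(\Gamma)$. The stars of any nonempty set of cells intersect in a cone, with any of these cells as apex. So $B$ is contractible by the nerve theorem. The connecting map of the Mayer--Vietoris sequence is the required natural isomorphism.

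(ii) If $V$ or $F$ is empty, then $J(\Gamma)$ is a simplex or $\{\emptyset\}$, and the claim is clear. Otherwise, assume by symmetry that $|V|\leq m$. A complex on at most $m$ vertices has no reduced homology in degrees $m-1$ and higher. Now apply~(i).
\end{proof}

In the rest of this section, it is convenient to grade chains by the number of elements of a face, called its \textbf{size}. So size $j$ means dimension $j-1$, and the empty face has size $0$.

For a finite-dimensional complex vector space $Z$, let $S(Z)$ be the chain complex whose basis consists of the finite subsets of $Z\setminus\{0\}$ that span $Z$. The differential is the simplicial one, with non-spanning sets replaced by zero. The next lemma is standard.

\begin{lemma}
\label{lem:span}
The homology of $S(Z)$ vanishes in sizes greater than $\dim Z$.
\end{lemma}

\begin{proof}
If $Z=0$, the only basis element is the empty set. Otherwise, $S(Z)$ is the relative chain complex of the full simplex on $Z\setminus\{0\}$ modulo the subcomplex $M$ of non-spanning sets. Its homology in size $j$ is therefore $\rH_{j-2}(M)$. Taking spans maps the nonempty faces of $M$ to the poset of proper nonzero subspaces of $Z$. The faces mapped into a given subspace form a full simplex. By Quillen's fiber lemma~\cite[Theorem~10.5]{Bj}, $M$ is homotopy equivalent to the order complex of this poset. That complex has dimension $\dim Z-2$, which proves the claim.
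\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Write $O:=\Gamma-K$ and $W:=\mathbb C^{d+1}$. For the vertices $x$ and the cells $C$ of $O$, choose vectors $p_x\in W$ and linear forms $h_C\in W^*$ such that
\begin{equation}
\label{eq:generic}
\text{all minors of order at most $d+1$ of the matrix }\big(h_C(p_x)\big)\text{ are nonzero}.
\end{equation}
This is possible because each of these finitely many minors is a nonzero polynomial in the coordinates. The incidences of $O$ play no role in this choice.

\medskip
\textit{Step 1: Solving the incidence equations.}
We claim that there are nonzero $p_x\in W$ and $h_C\in W^*$, for the vertices and cells in $K$, such that
\begin{equation}
\label{eq:system}
h_C(p_x)=0\quad\text{for every incidence $(x,C)$ that meets $K$.}
\end{equation}
Up to scaling, the unknowns form a point of $X:=\prod_{a\in K}\mathbb{CP}^d$. The integral cohomology ring of $X$ is generated by the hyperplane classes $\xi_a$, subject to $\xi_a^{d+1}=0$. The left side of each equation in~\eqref{eq:system} is a section of a line bundle on $X$. Its first Chern class is the sum of $\xi_a$ over the one or two endpoints $a\in K$ of the incidence. The top Chern class of the direct sum of these line bundles is the product of these sums.

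In the expansion of this product, all coefficients are nonnegative. An assignment witnessing that $K$ is $d$-sparse selects a term $\prod_a\xi_a^{m_a}$ with every $m_a\leq d$. Hence the top Chern class is nonzero, and every section of the direct sum has a zero. This proves the claim.

\medskip
\textit{Step 2: Passing to a larger relation.}
Define a relation $\Lambda$ by adding to $O$ a new vertex for each nonzero vector in $W$ and a new cell for each nonzero form in $W^*$. Now every vertex of $\Lambda$ carries a vector, and every cell carries a form. Between two nodes of $O$, keep the incidences of $O$. For all other pairs, declare the vertex and the cell incident when the form vanishes on the vector.

Map each node of $O$ to itself, and each node of $K$ to the new node given by Step~1. By~\eqref{eq:system}, this map takes incidences to incidences. It induces a simplicial map $J(\Gamma)\to J(\Lambda)$ whose restriction to $J(O)$ is the inclusion. So it is enough to show that $\rH_d(J(O))\to\rH_d(J(\Lambda))$ is injective. This will follow from
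\begin{equation}
\label{eq:vanish}
H_{d+1}\big(J(\Lambda),J(O)\big)=0.
\end{equation}

\medskip
\textit{Step 3: A filtration.}
For a face of $J(\Lambda)$, let $Z\subseteq W$ be the span of its new vertices, and let $Y\subseteq W$ be the common kernel of its new cells. In particular, $Z=0$ if there is no new vertex, and $Y=W$ if there is no new cell. One always has $Z\subseteq Y$. Define the \textit{weight} of the face by
\[
w:=\dim Z+\operatorname{codim}Y\in\{0,1,\dots,d+1\}.
\]
On passing to a subface, $Z$ can only shrink and $Y$ can only grow. So the weight does not increase, and it stays the same only if both $Z$ and $Y$ do. The faces of weight at most $w$ thus form a subcomplex $J_w$, with $J_0=J(O)$ and $J_{d+1}=J(\Lambda)$.

For $Z\subseteq Y$, let $O_{Z,Y}$ be the subrelation of $O$ induced on the vertices with $p_x\in Y$ and the cells with $h_C|_Z=0$. A face with the pair $(Z,Y)$ consists of three independent choices: a finite spanning set of $Z$, a finite spanning set of the annihilator $Y^\perp\subseteq W^*$, and a possibly empty face of $J(O_{Z,Y})$. Therefore, for $w\geq1$, the relative chain complex graded by size is
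\begin{equation}
\label{eq:graded}
C(J_w,J_{w-1})=\bigoplus_{Z\subseteq Y}S(Z)\otimes S(Y^\perp)\otimes\widetilde C\big(J(O_{Z,Y})\big).
\end{equation}
The sum is over the pairs of weight $w$, and $\widetilde C$ denotes the augmented chain complex.

\medskip
\textit{Step 4: Using general position.}
Fix a pair of weight $w\geq1$, and put $m:=\dim(Y/Z)=d+1-w$. We claim that $O_{Z,Y}$ has at most $m$ vertices or at most $m$ cells. Otherwise, choose $m+1$ of each. The chosen vectors lie in $Y$ and the chosen forms vanish on $Z$. So their matrix of pairings factors through $Y/Z$ and is singular. Since $m+1\leq d+1$, this contradicts~\eqref{eq:generic}.

By Lemma~\ref{lem:dowker}(ii), the homology of the third factor in~\eqref{eq:graded} vanishes in sizes greater than $m$. By Lemma~\ref{lem:span}, the homology of the first two factors vanishes in sizes greater than $\dim Z$ and $\operatorname{codim}Y$ respectively. The K\"unneth formula shows that~\eqref{eq:graded} has no homology in sizes greater than
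\[
\dim Z+\operatorname{codim}Y+m=d+1.
\]
In terms of dimension, this says that $H_j(J_w,J_{w-1})=0$ for all $j\geq d+1$. The exact sequences of the triples $(J_w,J_{w-1},J_0)$ now give~\eqref{eq:vanish} by induction on $w$, which completes the proof.
\end{proof}

\section{Bibliography of Related Results for Polytopes}
\label{sec:related}

Barnette~\cite{Ba71} proved, in dual form, that a simplicial $(d+1)$-polytope with $v$ vertices has at least $dv-(d-1)(d+2)$ facets. He later extended the lower bound theorem to triangulated manifolds~\cite{Ba73}. In the simplicial case $I=(d+1)f$, so this bound is Proposition~\ref{prop:closed} with $k=d+1$. The same proposition gives the dual bound for simple polytopes. It keeps Barnette's sharp constant whenever one cell is a simplex or one vertex is simple.

For lower bounds on the number of edges of a simplicial complex, Fogelsanger~\cite{Fo} replaced manifolds by minimal homology cycles. Definition~\ref{def:critical} is a relative notion of the same kind, with minimality taken over both vertices and cells.

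For convex $4$-polytopes, Kalai~\cite{Ka} proved the inequality $I\geq3(v+f)-10$ using a rigidity theorem of Whiteley~\cite{Wh}. In the language of Ziegler~\cite{Zi02}, it says that the \textit{complexity} $(I-20)/(v+f-10)$ is at least $3$. The harmonic degree of a mosaic of $\R^3$ is the counterpart of this ratio. The proof of Theorem~\ref{thm:range} shows that $4$-polytopes of unbounded complexity would give mosaics of $\R^3$ with every harmonic degree above $3$.

\end{document}
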